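\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}{\operatorname{av}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}

\title{Empirical approximation to invariant measures of McKean--Vlasov dynamics without weak interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

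\begin{document}
\maketitle

\begin{abstract}
We show that the invariant measure of a confined, ergodic McKean--Vlasov equation can be recovered from one self-interacting trajectory, with no monotonicity, weak interaction or gradient structure. The usual self-interacting diffusion cannot do this: it fails for exponentially ergodic equations whose interaction exceeds the known threshold by an arbitrarily small amount. We give two remedies whose parameters do not depend on the equation. In one the particle relocates to its own past positions, and the noise may be degenerate. In the other only the weights of the empirical measure are changed. In both, the empirical measure converges almost surely. For additive noise and a locally exponentially stable equilibrium, relocation at a fixed frequency has no bias and attains the Wasserstein rate of a Markov diffusion.
\end{abstract}

\section{Introduction}\label{sec:intro}

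We study how to compute an invariant measure $\mu^*$ of the McKean--Vlasov equation
\begin{equation}\label{mv}
\dd X_t=b\big(X_t,\Lcal(X_t)\big)\dd t+\sigma\big(X_t,\Lcal(X_t)\big)\dd B_t
\end{equation}
from a single trajectory. Here $B$ is a Brownian motion in $\R^d$ and $\Lcal(X_t)$ is the law of $X_t$. For an ergodic Markov diffusion $Z$, the empirical measure $\Ecal_t(Z)=\frac1t\int_0^t\delta_{Z_s}\dd s$ solves this problem. A path of \eqref{mv}, however, cannot be simulated on its own, because the coefficients involve an unknown law. The idea of \cite{ABRS,DJL} is to let the past of the path stand in for that law:
\begin{equation}\label{si}
\dd Z_t=b\big(Z_t,\Ecal^w_t(Z)\big)\dd t+\sigma\big(Z_t,\Ecal^w_t(Z)\big)\dd B_t,\qquad \Ecal^w_t(Z)=\int_0^1\delta_{Z_{ts}}\,w_t(\mathrm{d}s),
\end{equation}
where the weights $w=(w_t)_{t\ge0}$ are deterministic probability measures on $[0,1]$.

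The convergence results known to us are of two kinds. The first kind treats the interaction as a perturbation. Du, Jiang and Li \cite{DJL} assume strong monotonicity, and so do Chassagneux and Pag\`es \cite{CP}, who analyse an implementable scheme; see \cite{ABCK} for an abstract framework. Cao and Du \cite{CD} take $\sigma=I_d$, a drift that is dissipative at large distances, and an interaction whose Lipschitz constant is below an explicit threshold. They obtain $\E\W_1(\Ecal_t(Z),\mu^*)=O(t^{-\varepsilon})$, where $\varepsilon<1/\max\{d,2\}$ and $\varepsilon$ tends to zero at the threshold. The second kind uses a free energy, and so needs a symmetric interaction or a gradient structure \cite{BR,Ku,KK,DRSW}. Both \cite{CD} and \cite{CP} observe convergence numerically beyond their hypotheses and leave its explanation open.

The hypothesis one would like is the one used for Markov processes, namely that \eqref{mv} is ergodic. Under a Lyapunov condition at infinity, we prove the following.
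\begin{itemize}
\item With uniform or polynomial weights, \eqref{si} can fail even when \eqref{mv} is globally exponentially ergodic. In fact the threshold of \cite{CD} is sharp among such equations (Theorem \ref{thm:fail}).
\item If the particle is regularly relocated to a point drawn from its own weighted empirical measure, then $\Ecal_t(Z)\to\mu^*$ almost surely for every ergodic equation. One choice of parameters serves all equations, and $\sigma$ may be degenerate (Theorem \ref{thm:reloc}).
\item For additive noise and dissipative drift, relocation can be avoided. One explicit family $w$ makes \eqref{si} itself converge for every ergodic equation (Theorem \ref{thm:replay}).
\item For additive noise, if $\mu^*$ is also locally exponentially stable, relocation at a fixed frequency gives $\E\W_1(\Ecal_t(Z),\mu^*)=O(r_d(t))$, where
\begin{equation}\label{rate}
r_d(t)=\begin{cases}t^{-1/2},&d\le3,\\ (t^{-1}\log t)^{1/2},&d=4,\\ t^{-1/(d-2)},&d\ge5.\end{cases}
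\end{equation}
This is the exact rate for Brownian motion on a torus \cite{HMT}. When there are several invariant measures, each locally exponentially stable one is found with positive probability (Theorem \ref{thm:rate}).
\end{itemize}

The mechanism is as follows. With the usual weights the particle equilibrates while its memory hardly moves. The memory then follows the flow $\dot\nu=\Pi(\nu)-\nu$, where $\Pi(\nu)$ is the invariant law of the diffusion with coefficients frozen at $\nu$ \cite{BLR}. This flow has the right rest points, but they need not be stable when \eqref{mv} is. If instead the particle restarts from its memory after each period $h$, the memory follows
\begin{equation}\label{flow}
\dot\nu_t=\frac2h\big(F_h(\nu_t)-\nu_t\big),\qquad F_h(\nu):=\frac1h\int_0^h\nu P^\nu_r\dd r,
\end{equation}
where $P^\nu_r$ is the frozen semigroup. Every invariant measure of \eqref{mv} is an exact rest point of \eqref{flow}, and as $h\to0$ this flow approaches the nonlinear Fokker--Planck equation. The main analytic step, Proposition \ref{prop:stab}, shows that \eqref{flow} inherits exponential stability from \eqref{mv} for small fixed $h$, although $b$ is only Lipschitz in the measure.

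Several ingredients come from earlier work. Relocation to past positions has been studied for processes without mean-field interaction \cite{BS,BEM}. It is also the basis of urn algorithms for quasi-stationary distributions \cite{AFP,MV}. The weights in Theorem \ref{thm:replay} are close in spirit to the sequential particle systems of \cite{DJLi}. We use the dynamical method for stochastic approximation \cite{Be,BSc}, and we bound Wasserstein distances through smoothed negative Sobolev norms as in \cite{AST,HMT}. Self-interacting diffusions with rotating empirical measures appear in \cite{BLR,Ku}; the point of our example is that the associated McKean--Vlasov equation is globally stable.

Section \ref{sec:results} contains the assumptions and results. Theorems \ref{thm:reloc} and \ref{thm:replay} are proved in Section \ref{sec:qual}, and Theorem \ref{thm:rate} in Section \ref{sec:quant}. The latter uses a fluctuation estimate established in Section \ref{sec:noise}. Section \ref{sec:example} gives the counterexample.

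Finally, we fix some notation. We write $\Pcal_q$ for the probability measures on $\R^d$ with finite $q$-th moment, $\W_q$ for the Wasserstein distance, and $|f|_1$ for the Lipschitz constant of $f$. We put $V_q(x)=(1+|x|^2)^{q/2}$ and
\[
L_\nu\phi=\tfrac12\operatorname{tr}\big(\sigma\sigma^{\mathsf T}(\cdot,\nu)\nabla^2\phi\big)+b(\cdot,\nu)\cdot\nabla\phi ,
\]
so that $P^\nu_t$ is the semigroup generated by $L_\nu$. The letter $C$ denotes a constant that may change from line to line.

\section{Main results}\label{sec:results}

\subsection{Convergence of empirical measures}

The following assumption is in force throughout.

\begin{assum}\label{A:conf}
The maps $b$ and $\sigma$ are continuous on $\R^d\times\Pcal_2$ and locally Lipschitz in $x$ for each $\mu$, and $\sigma$ is bounded. There are $p\ge3$, $C_0$ and $\kappa>\kappa'\ge0$ such that
\[
|b(x,\mu)|\le C_0\big(V_p(x)+\mu(V_p)\big),\qquad \langle x,b(x,\mu)\rangle\le C_0-\kappa|x|^2+\kappa'\mu(|\cdot|^2).
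\]
\end{assum}

\begin{re}
The last inequality only keeps moments bounded. It sets no limit on the Lipschitz constant of the interaction and allows phase transitions. For $b=b_0(x)+b_1(x,\mu)$, it holds if $b_1$ is bounded and $\langle x,b_0(x)\rangle\le C-|x|^2/C$. It also holds if $b_1$ grows linearly and $\langle x,b_0(x)\rangle/|x|^2\to-\infty$, as in the Curie--Weiss model of \cite{CD} at any coupling. It does exclude a linear interaction that is stronger than a merely linear confinement.
\end{re}

By a solution of \eqref{mv} we mean a weak solution with $\sup_t\E|X_t|^p<\infty$. The next assumption is purely qualitative.

\begin{assum}\label{A:erg}
Equation \eqref{mv} has an invariant measure $\mu^*\in\Pcal_p$, and $\Lcal(X_t)\to\mu^*$ weakly for every solution $X$.
\end{assum}

We now define the \emph{relocated process}. Fix $z\in\R^d$ and numbers $a_n,h_n\in(0,1]$ with $a_0=1$. Put $t_n=\sum_{k<n}h_k$ and $m_0=\delta_z$. Given the path on $[0,t_n)$, draw $Z_{t_n}$ from $m_n$ and set
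\begin{equation}\label{reloc}
\left\{\begin{aligned}
\dd Z_t&=b(Z_t,m_n)\dd t+\sigma(Z_t,m_n)\dd B_t,\qquad t_n\le t<t_{n+1},\\
m_{n+1}&=(1-a_n)m_n+a_nO_n,\qquad O_n:=\frac1{h_n}\int_{t_n}^{t_{n+1}}\delta_{Z_s}\dd s.
\end{aligned}\right.
\end{equation}
The memory $m_n$ is a weighted empirical measure of $Z$, so drawing from it just means picking a random past time. We also put
\[
\tau_n=\frac12\sum_{k<n}a_kh_k .
\]

\begin{theo}\label{thm:reloc}
Let Assumptions \ref{A:conf} and \ref{A:erg} hold, and take
\begin{equation}\label{univ}
a_n=(n+1)^{-2/3},\qquad h_n=(n+1)^{-1/6}.
\end{equation}
For every starting point, the relocated process satisfies $\Ecal_t(Z)\to\mu^*$ weakly, almost surely, and $\E\W_1(\Ecal_t(Z),\mu^*)\to0$.
\end{theo}

The remaining results concern additive noise.

\begin{assum}\label{A:lip}
We have $\sigma=I_d$, and there are constants $\ell,\eta\ge0$, of arbitrary size, such that
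\[
\langle x-y,b(x,\mu)-b(y,\mu)\rangle\le\ell|x-y|^2,\qquad |b(x,\mu)-b(x,\nu)|\le\eta\W_1(\mu,\nu).
\]
\end{assum}

Under this assumption \eqref{mv} is well posed in $\Pcal_p$, by the usual Picard iteration.

The \emph{replay process} has continuous paths and runs through its whole sequence of memories again and again. Keep $a_n$ and $\tau_n$ as given by \eqref{univ}, and put $T_0=0$ and $T_{n+1}=T_n+\tau_{n+1}$. Starting from $Z_0=z$ and $m_0=\delta_z$, set
\begin{equation}\label{replay}
\left\{\begin{aligned}
\dd Z_t&=b(Z_t,m_k)\dd t+\dd B_t\quad\text{if }\tau_k\le t-T_n<\tau_{k+1},\ \ 0\le k\le n,\\
m_{n+1}&=(1-a_n)m_n+a_n\delta_{Z_{T_{n+1}}}.
\end{aligned}\right.
\end{equation}
This is equation \eqref{si} for an explicit deterministic family $w$ that depends on neither $b$ nor $d$.

\begin{theo}\label{thm:replay}
Let Assumptions \ref{A:conf}--\ref{A:lip} hold. Suppose that for some $\kappa_0,R_0>0$,
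\begin{equation}\label{diss}
\langle x-y,b(x,\mu)-b(y,\mu)\rangle\le-\kappa_0|x-y|^2\quad\text{for all $\mu$ and all }|x-y|\ge R_0 .
\end{equation}
Then the conclusions of Theorem \ref{thm:reloc} hold for the replay process.
\end{theo}

\subsection{Rates of convergence}

For rates we need quantitative information on \eqref{mv}, but only near $\mu^*$.

\begin{assum}\label{A:stab}
The measure $\mu^*\in\Pcal_p$ is invariant for \eqref{mv}, and there are $\delta_0,D,c>0$ such that every solution with $\W_1(\Lcal(X_0),\mu^*)\le\delta_0$ satisfies
\[
\W_1(\Lcal(X_t),\mu^*)\le De^{-ct}\,\W_1(\Lcal(X_0),\mu^*),\qquad t\ge0.
\]
\end{assum}

\begin{re}
For smooth pair interactions, Cormier \cite{Co} gives a spectral criterion for exactly this property. If $b$ has the regularity and growth required above, the dissipativity and weak interaction hypotheses of \cite{CD} imply Assumptions \ref{A:conf}--\ref{A:stab} and \eqref{diss}.
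\end{re}

\begin{theo}\label{thm:rate}
Let Assumptions \ref{A:conf}, \ref{A:lip} and \ref{A:stab} hold. There are $h_0\in(0,1]$ and $\Theta\ge1$ with the following property. Let $0<h\le h_0$ and $\theta\ge\Theta/h$, and run the relocated process from any point with
\[
h_n=h,\qquad a_n=\frac{\theta}{n+\theta}.
\]
\begin{enumerate}
\item[(i)] The event $\Omega^*=\{\W_1(m_n,\mu^*)\to0\}$ has positive probability. Almost surely on this event, $\W_1(\Ecal_t(Z),\mu^*)=O(r_d(t)\log^2t)$.
\item[(ii)] If Assumption \ref{A:erg} also holds, then $\Pro(\Omega^*)=1$ and
\[
\E\W_1(\Ecal_t(Z),\mu^*)=O(r_d(t)).
\]
\end{enumerate}
\end{theo}

\begin{re}
For $d\ge5$, the following covering argument shows that (ii) cannot be improved. Cut $[0,t]$ into intervals of length $\rho^2$, with $h/\rho^2$ an integer, and let $S$ be the set of positions of $Z$ at their left endpoints. The function $f=\operatorname{dist}(\cdot,S)$ is $1$-Lipschitz and satisfies $\E[\Ecal_t(Z)(f)]\le C\rho$. Since $\mu^*$ has a density, $\mu^*(f)\ge C^{-1}(\rho^2/t)^{1/d}$. Taking $\rho$ to be a small multiple of $t^{-1/(d-2)}$ gives $\E\W_1(\Ecal_t(Z),\mu^*)\ge r_d(t)/C$ for large $t$.
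\end{re}

\begin{re}
Unlike the parameters in Theorems \ref{thm:reloc} and \ref{thm:replay}, the constants $h_0$ and $\Theta$ depend on the equation. In (ii) they are obtained partly by compactness. We do not treat the time discretization of \eqref{reloc}.
\end{re}

\subsection{Failure of the usual weights}

Suppose that $\sigma=I_d$ and
\begin{equation}\label{contr}
\langle x-y,b(x,\mu)-b(y,\mu)\rangle=-|x-y|^2 .
\end{equation}
The weak interaction condition of \cite{CD} then reads $\eta<1$.

\begin{theo}\label{thm:fail}
For every $\eta>1$ there is a drift on $\R^2$ that satisfies \eqref{contr} and Assumptions \ref{A:conf}--\ref{A:stab}, with this $\eta$ and with $\delta_0=\infty$, and that has the following property. There is $R>0$ such that, for every $\theta>0$ and every starting point, the solution of \eqref{si} with $w_t(\mathrm{d}s)=\theta s^{\theta-1}\dd s$ satisfies
\[
\liminf_{t\to\infty}\W_1(\Ecal^w_t(Z),\mu^*)\ge R\quad\text{almost surely.}
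\]
Moreover, almost surely $\Ecal_t(Z)$ does not converge to $\mu^*$ in $\W_1$.
\end{theo}

Theorems \ref{thm:reloc}, \ref{thm:replay} and \ref{thm:rate}(ii) all apply to this equation.

\section{Proof of Theorems \ref{thm:reloc} and \ref{thm:replay}}\label{sec:qual}

\subsection{Moments and compactness}

Let $q\ge2$. Assumption \ref{A:conf} gives $L_\nu V_q\le qV_{q-2}\,(C-\kappa V_2+\kappa'\nu(V_2))$. By the inequalities of Young and Jensen, $qV_{q-2}\,\nu(V_2)\le(q-2)V_q+2\nu(V_q)$. Hence
\begin{equation}\label{lyap}
L_\nu V_q\le C-\alpha V_q+\alpha'\nu(V_q),\qquad \alpha=2\kappa'+\tfrac q2(\kappa-\kappa')>\alpha'=2\kappa' .
\end{equation}
It follows that $P^\nu_rV_q\le e^{-\alpha r}V_q+(1-e^{-\alpha r})(C+\alpha'\nu(V_q))/\alpha$. So there are $c_q\in(0,1)$ and $A_q\ge1$ such that, for $r\ge0$ and $h\le1$,
\begin{equation}\label{mom}
P^\nu_rV_q\le V_q+C\nu(V_q),\qquad F_h(\nu)(V_q)\le(1-c_qh)\nu(V_q)+c_qhA_q .
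\end{equation}
An invariant measure $\mu^*\in\Pcal_p$ is invariant for $P^{\mu^*}_t$, so it has moments of all orders.

We use two elementary facts about real sequences. Suppose that $\lambda_n\in[0,1]$ and that $\sum\epsilon_n$ converges.
\begin{enumerate}
\item[(a)] If $0\le x_{n+1}\le(1-\lambda_n)x_n+\lambda_n(C+\varrho\max_{k\le n}x_k)+\epsilon_n$ with $0\le\varrho<1$, then $(x_n)$ is bounded.
\item[(b)] If $x_{n+1}=(1-\lambda_n)x_n+o(\lambda_n)+\epsilon_n$ and $\sum\lambda_n=\infty$, then $x_n\to0$.
\end{enumerate}
Replacing $x_n$ by $x_n+\sum_{k\ge n}\epsilon_k$ reduces both to the case $\epsilon_n=0$, where they follow by induction.

For the relocated process, let $\F_n$ be generated by the path on $[0,t_n)$. Since $Z_{t_n}$ has conditional law $m_n$, we have $\E[O_n|\F_n]=F_{h_n}(m_n)$. Thus
\begin{equation}\label{sa}
m_{n+1}=m_n+a_n\big(F_{h_n}(m_n)-m_n\big)+a_n\xi_n,\qquad \xi_n:=O_n-F_{h_n}(m_n),
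\end{equation}
and the $\xi_n$ are martingale differences.

\begin{lemma}\label{lem:mom}
Suppose $\sum a_n^2<\infty$, and let $q\ge2$. Then $\E[m_k(V_q)|\F_n]\le m_n(V_q)\vee A_q$ for $k\ge n$. For each measurable $\phi$ with $|\phi|\le CV_q$, the series $\sum a_n\xi_n(\phi)$ converges almost surely. Moreover $\sup_nm_n(V_q)<\infty$ almost surely.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{mom} and \eqref{sa} by induction. It implies $\E\xi_n(\phi)^2\le C\,\E O_n(V_{2q})\le C$, which gives the second. The third is fact (a) with $\lambda_n=c_qa_nh_n$ and $\varrho=0$.
\end{proof}

The set $\Mcal_A=\{\nu:\nu(V_p)\le A\}$ is compact for $\W_2$, because $p>2$. So for $\phi\in C^\infty_c$, the function $(x,\nu)\mapsto L_\nu\phi(x)$ is bounded and uniformly continuous on $\R^d\times\Mcal_A$. If $Y$ is the diffusion frozen at $\nu\in\Mcal_A$ and $Y_0$ has law $\nu$, then $\E|Y_u-Y_0|\le C\sqrt u$ for $u\le1$. Since $(F_h(\nu)-\nu)(\phi)=\frac1h\int_0^h\int_0^r\E L_\nu\phi(Y_u)\dd u\dd r$, we obtain
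\begin{equation}\label{cons}
\lim_{h\to0}\ \sup_{\nu\in\Mcal_A}\Big|\frac2h\big(F_h(\nu)-\nu\big)(\phi)-\nu(L_\nu\phi)\Big|=0 .
\end{equation}

Fix a countable set $\Dcal\subset C_c^\infty$ such that each function in $C_c^\infty$ is a $C^2$-limit of elements of $\Dcal$ supported in a common ball. We call a sequence of continuous curves $\nu^j:[0,\infty)\to\Mcal_A$ an \emph{approximate solution} if, for each $\phi\in\Dcal$,
\[
\nu^j_t(\phi)-\nu^j_0(\phi)-\int_0^t\nu^j_s(L_{\nu^j_s}\phi)\dd s\longrightarrow0\quad\text{locally uniformly in }t.
\]

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item[(i)] Every approximate solution has a subsequence that converges, locally uniformly in $\W_2$, to the curve of laws of a solution of \eqref{mv}.
\item[(ii)] Let Assumption \ref{A:erg} hold. Let $\nu:[0,\infty)\to\Mcal_A$ be continuous, and suppose that the shifts $\nu_{s_j+\cdot}$ form an approximate solution whenever $s_j\to\infty$. Then $\frac1S\int_0^S\W_2(\nu_s,\mu^*)\dd s\to0$ as $S\to\infty$.
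\end{enumerate}
\end{lemma}

\begin{proof}
(i) Up to a vanishing error, the functions $t\mapsto\nu^j_t(\phi)$ are Lipschitz uniformly in $j$. The family $\Dcal$ generates the topology of the compact set $\Mcal_A$, so a subsequence converges by the Arzel\`a--Ascoli theorem. The limit satisfies $\mu_t(\phi)=\mu_0(\phi)+\int_0^t\mu_s(L_{\mu_s}\phi)\dd s$ for all $\phi\in C_c^\infty$.

We now use the superposition principle \cite[Theorem 2.5]{Tr}. It states that a weakly continuous solution of a linear Fokker--Planck equation, whose coefficients are integrable against $\mu_t(\mathrm{d}x)\dd t$, is the curve of marginals of a solution of the corresponding martingale problem. Apply it with coefficients $b(\cdot,\mu_t)$ and $\sigma(\cdot,\mu_t)$ on successive unit intervals, and concatenate. This gives a solution of \eqref{mv} with laws $\mu_t$.

(ii) By (i), the shifts of $\nu$ are relatively compact in $C([0,\infty);\Mcal_A)$. So the probability measures $\frac1S\int_0^S\delta_{\nu_{s+\cdot}}\dd s$ are tight. Any limit point $\mathbf Q$ as $S\to\infty$ is shift invariant and is carried by curves of laws of solutions. Therefore
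\[
\int\W_2(\mu_0,\mu^*)\,\mathbf Q(\mathrm{d}\mu)=\int\W_2(\mu_t,\mu^*)\,\mathbf Q(\mathrm{d}\mu)\quad\text{for all }t.
\]
The right side tends to zero by Assumption \ref{A:erg} and dominated convergence. Hence the left side vanishes for every limit point $\mathbf Q$, which is the claim.
\end{proof}

\subsection{The relocated process}

Under \eqref{univ} we have $\sum a_n^2<\infty$, $\tau_n\sim3n^{1/6}$ and $t_n\sim\frac65n^{5/6}$. Work on the almost sure event where all $m_n$ lie in some $\Mcal_A$ and $\sum a_n\xi_n(\phi)$ converges for all $\phi\in\Dcal$. Put $\nu_{\tau_n}=m_n$ and interpolate linearly. By \eqref{sa} and \eqref{cons},
\[
m_{n+1}(\phi)-m_n(\phi)=(\tau_{n+1}-\tau_n)\big(m_n(L_{m_n}\phi)+o(1)\big)+a_n\xi_n(\phi).
\]
Since $a_n\to0$ and $\Mcal_A$ is compact, $\W_2(\nu_s,m_n)\to0$ uniformly over $s\in[\tau_n,\tau_{n+1}]$. So the shifts of $\nu$ form approximate solutions. As $(a_k)$ decreases and $\tau_n/(a_nt_n)$ is bounded, Lemma \ref{lem:comp}(ii) gives
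\begin{equation}\label{ces}
\frac1{t_n}\sum_{k<n}h_k\W_2(m_k,\mu^*)\le\frac{2\tau_n}{a_nt_n}\cdot\frac1{\tau_n}\sum_{k<n}(\tau_{k+1}-\tau_k)\W_2(m_k,\mu^*)\longrightarrow0 .
\end{equation}

For $\phi\in\Dcal$, \eqref{cons} gives $O_k(\phi)=m_k(\phi)+O(h_k)+\xi_k(\phi)$. Since $\sum(h_k/t_{k+1})^2<\infty$, the martingale strong law shows that $t_n^{-1}\sum_{k<n}h_k\xi_k(\phi)\to0$ almost surely. Together with \eqref{ces}, this yields
\[
\Ecal_{t_n}(Z)(\phi)=\frac1{t_n}\sum_{k<n}h_kO_k(\phi)\longrightarrow\mu^*(\phi).
\]
As $t_{n+1}/t_n\to1$, we conclude that $\Ecal_t(Z)\to\mu^*$ weakly, almost surely. Finally $\sup_t\E|Z_t|^2<\infty$ by Lemma \ref{lem:mom} and \eqref{mom}, so truncation of test functions gives $\E\W_1(\Ecal_t(Z),\mu^*)\to0$. This proves Theorem \ref{thm:reloc}.\qed

\subsection{The replay process}

Write $Y_n=Z_{T_n}$, and let $\F_n$ now be generated by the path on $[0,T_n]$. Put $\hat m_s=m_k$ for $\tau_k\le s<\tau_{k+1}$. Regarding $\hat m$ as given, let $P_{0,s}$ be the transition kernel from time $0$ to time $s$ for the generators $L_{\hat m_s}$, and put $\Psi_s=\delta_0P_{0,s}$. For $s\le\tau_{n+1}$ this kernel is $\F_n$-measurable, and $\delta_{Y_n}P_{0,s}$ is the conditional law of $Z_{T_n+s}$ given $\F_n$.

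By \eqref{diss} and Eberle's reflection coupling \cite[Theorem 1]{Eb}, all frozen semigroups contract one fixed metric, equivalent to $\W_1$, at one fixed exponential rate $c_2>0$. Composing these contractions gives
\begin{equation}\label{forget}
\W_1(\delta_{Y_n}P_{0,s},\Psi_s)\le Ce^{-c_2s}|Y_n| .
\end{equation}

\emph{Moments.} By \eqref{lyap},
\begin{equation}\label{mom2}
P_{0,s}V_q\le e^{-\alpha s}V_q+\int_0^se^{-\alpha(s-u)}\big(C+\alpha'\hat m_u(V_q)\big)\dd u .
\end{equation}
Induction on $n$ shows that $\E V_q(Z_t)\le V_q(z)\vee\frac{C}{\alpha-\alpha'}$ for all $t$ and all $q\ge2$. Also $x_n=m_n(V_p)$ satisfies the inequality in fact (a), with $\lambda_n=a_n$, $\varrho=\alpha'/\alpha$ and
\[
\epsilon_n=a_ne^{-\alpha\tau_{n+1}}V_p(Y_n)+a_n\big(V_p(Y_{n+1})-\E[V_p(Y_{n+1})|\F_n]\big).
\]
The series $\sum\epsilon_n$ converges almost surely, because $\tau_n\sim3n^{1/6}$ and $\sum a_n^2<\infty$. Using \eqref{mom2} again, we find that almost surely all $m_n$ and all $\Psi_s$ lie in some $\Mcal_A$.

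\emph{The memory tracks $\Psi$.} For $\phi\in\Dcal$ let $e_n=(m_n-\Psi_{\tau_n})(\phi)$. Then
\[
e_{n+1}=(1-a_n)e_n+(1-a_n)(\Psi_{\tau_n}-\Psi_{\tau_{n+1}})(\phi)+a_n\big(\phi(Y_{n+1})-\Psi_{\tau_{n+1}}(\phi)\big).
\]
Since $\frac{\mathrm d}{\mathrm ds}\Psi_s(\phi)=\Psi_s(L_{\hat m_s}\phi)$ is bounded, the second term is $O(a_nh_n)=o(a_n)$. By \eqref{forget}, the third term is $a_n$ times a bounded martingale difference, plus $O(a_ne^{-c_2\tau_{n+1}}|Y_n|)$. Its series therefore converges almost surely, and fact (b) gives $e_n\to0$. By compactness $\W_2(\hat m_s,\Psi_s)\to0$, and hence $\|L_{\hat m_s}\phi-L_{\Psi_s}\phi\|_\infty\to0$. So Lemma \ref{lem:comp}(ii) applies to $\Psi$, and $\frac1S\int_0^S\Psi_s(\phi)\dd s\to\mu^*(\phi)$.

\emph{Conclusion.} By \eqref{forget},
\[
\int_{T_n}^{T_{n+1}}\phi(Z_t)\dd t=\int_0^{\tau_{n+1}}\Psi_s(\phi)\dd s+O(|Y_n|)+\zeta_n ,
\]
where the $\zeta_n$ are martingale differences bounded by $C\tau_{n+1}$. The first term is $\tau_{n+1}(\mu^*(\phi)+o(1))$. Since $T_n$ is of order $n^{7/6}$, both $\sum\E|Y_n|/T_{n+1}$ and $\sum(\tau_{n+1}/T_{n+1})^2$ are finite. By Kronecker's lemma, the sums over $k<n$ of the other two terms are $o(T_n)$ almost surely. Hence $\Ecal_{T_n}(Z)(\phi)\to\mu^*(\phi)$, and the proof ends as for Theorem \ref{thm:reloc}.\qed

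\section{Proof of Theorem \ref{thm:rate}}\label{sec:quant}

We write $V=V_p$, $P_t=P^{\mu^*}_t$ and $\beta_\nu=b(\cdot,\nu)-b(\cdot,\mu^*)$, so that $\|\beta_\nu\|_\infty\le\eta\W_1(\nu,\mu^*)$. For locally Lipschitz functions $g$ and signed measures $\lambda$, put
\[
\|g\|_V=\operatorname*{ess\,sup}\frac{|g|\vee|\nabla g|}{V},\qquad \|\lambda\|_*=\sup_{\|g\|_V\le1}|\lambda(g)| .
\]
Since $\|V\|_V\le p$, all $\mu,\nu\in\Pcal_p$ satisfy
\begin{equation}\label{norms}
\W_1(\mu,\nu)\le\|\mu-\nu\|_*\le\mu(V)+\nu(V),\qquad|\mu(V)-\nu(V)|\le p\|\mu-\nu\|_* .
\end{equation}
The weighted norm is needed because $t\mapsto P_tf$ need not be continuous in the Lipschitz norm when the drift is unbounded.

\subsection{Frozen equations}

Synchronous coupling and the convexity of $V$ give
\begin{equation}\label{grad1}
|P^\nu_tf|_1\le e^{\ell t}|f|_1,\qquad|\nabla P^\nu_tg|\le e^{\ell t}\|g\|_V\,P^\nu_tV .
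\end{equation}
We also need the standard smoothing estimate
\begin{equation}\label{grad2}
|\nabla P_tg|\le e^{\ell t}t^{-1/2}\big(P_t(g^2)\big)^{1/2}.
\end{equation}
It follows from coupling by change of measure \cite{Wa}. Indeed, an extra drift of size $e^{\ell s}|x-y|/t$ at time $s$ makes the solution from $y$ meet the solution from $x$ by time $t$. The Girsanov density then has variance at most $\exp(e^{2\ell t}|x-y|^2/t)-1$. Apply the Cauchy--Schwarz inequality and let $y\to x$.

\begin{lemma}\label{lem:semi}
There are $C$ and $c_0\in(0,1]$ such that, for all $s,t\ge0$ and all $f$ with $|f|_1\le1$,
\begin{align}
|P_tg|_1&\le C(1+t^{-1/2})\|g\|_\infty,\label{sm}\\
\|P_tg-\mu^*(g)\|_V&\le Ce^{-c_0t}\|g\|_V,\label{harris}\\
\|P_tf-P_sf\|_V&\le C\min\Big\{1,\Big(\frac{|t-s|}{s\wedge t\wedge1}\Big)^{1/2}\Big\}.\label{time}
\end{align}
\end{lemma}

\begin{proof}
Write $P_t=P_{t\wedge1}P_{t-t\wedge1}$. Then \eqref{grad2} gives \eqref{sm}. With \eqref{mom} for $q=p$ and $q=2p$, it also gives
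\begin{equation}\label{sm2}
\|P_tg\|_V\le C(t\wedge1)^{-1/2}\quad\text{if }|g|\le V.
\end{equation}
The transition density of $P_1$ is bounded below on compact sets, and $V$ is a Lyapunov function by \eqref{lyap}. Harris's theorem \cite[Theorem 1.2]{HM} therefore gives $|P_tg-\mu^*(g)|\le Ce^{-c_0t}V$ whenever $|g|\le V$. Applying $P_1$ and \eqref{sm2} proves \eqref{harris} for $t\ge1$. For $t\le1$ it follows from \eqref{grad1} and \eqref{mom}.

For \eqref{time} we may take $f(0)=0$, so that $\|f\|_V\le1$. The bound by a constant then follows from \eqref{harris}. If $0\le u=t-s\le1$, then $|P_uf-f|\le C\sqrt u\,V$, and we apply \eqref{sm2} to $P_s(P_uf-f)$.
\end{proof}

Let $g$ be continuous with $|g|\le CV$. By interior parabolic regularity, $P_tg$ solves the backward equation classically for $t>0$. Let $\rho_t$ be the laws of a diffusion with drift $b(\cdot,\mu^*)+\beta_t$, where $\beta$ is bounded and $\rho_0\in\Pcal_p$. It\^o's formula and \eqref{sm2} give Duhamel's formula
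\begin{equation}\label{duh}
\rho_t(g)=\rho_0(P_tg)+\int_0^t\rho_s(\beta_s\cdot\nabla P_{t-s}g)\dd s .
\end{equation}

\begin{lemma}\label{lem:lip}
For $h\le1$ and $\mu,\nu\in\Pcal_p$, we have $\W_1(F_h(\mu),F_h(\nu))\le C\W_1(\mu,\nu)$ and
\[
\|F_h(\mu)-F_h(\nu)\|_*\le C\|\mu-\nu\|_*+C\big(\mu(V)+\nu(V)\big)\W_1(\mu,\nu).
\]
\end{lemma}

\begin{proof}
For $r\le1$, write $\mu P^\mu_r-\nu P^\nu_r=\mu(P^\mu_r-P^\nu_r)+(\mu-\nu)P^\nu_r$. Started at the same point and driven by the same noise, the two frozen diffusions stay within $\eta e^\ell\W_1(\mu,\nu)$ of each other. With \eqref{mom}, this handles the first term in both estimates. The second term in the $\W_1$ estimate is handled by \eqref{grad1}.

Finally, let $\|g\|_V\le1$, $\tilde g=P^\nu_rg$ and $a=\nu(V)$. Then $|\tilde g|\vee|\nabla\tilde g|\le C(V+a)$ by \eqref{mom} and \eqref{grad1}. Split $\tilde g=g_1+g_2$ with $g_1=\tilde gV/(V+a)$ and $g_2=\tilde ga/(V+a)$. Since $|\nabla V|\le pV$, we have $\|g_1\|_V\le C$ and $|g_2|_1\le Ca$.
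\end{proof}

\subsection{Stability of the averaged flow}

Write \eqref{flow} as $\nu_t=e^{-2t/h}\nu_0+\frac2h\int_0^te^{-2(t-s)/h}F_h(\nu_s)\dd s$. For $A\ge A_p$, the map $F_h$ sends $\Mcal_A$ to itself and is Lipschitz for $\W_1$. Picard iteration therefore defines a semiflow $\Phi^h_t$ on $\Pcal_p$. By \eqref{mom},
\begin{equation}\label{flowmom}
(\Phi^h_t\nu)(V)\le e^{-2c_pt}\nu(V)+A_p .
\end{equation}

\begin{prop}\label{prop:stab}
There are $h_0\in(0,1]$ and $\delta_1,D_1,c_1>0$ such that
\begin{equation}\label{stab}
\|\Phi^h_t\nu-\mu^*\|_*\le D_1e^{-c_1t}\|\nu-\mu^*\|_*\qquad\text{for }h\le h_0,\ t\ge0,
\end{equation}
whenever $\|\nu-\mu^*\|_*\le\delta_1$. Under Assumption \ref{A:erg}, the constants can be chosen so that \eqref{stab} holds for all $\nu\in\Pcal_p$.
\end{prop}

\begin{proof}
No constant in this proof depends on $h$. Write $\nu_t=\Phi^h_t\nu$ and $\delta=\|\nu-\mu^*\|_*$.

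\emph{Step 1: a random clock.} Let $K=\frac1h\int_0^hP_r\dd r$ and $Q_t=\exp(\frac{2t}h(K-I))$. Then $Q_t=\E P_{S_t}$, where $S$ is a compound Poisson process with rate $2/h$ and jumps uniform on $[0,h]$. Direct computation, using $c_0h\le1$, gives
\begin{equation}\label{clock}
\E|S_t-t|^2\le ht,\qquad\E e^{-c_0S_t}\le e^{-c_0t/2}.
\end{equation}
Let $\av$ denote the average over the triangle $\{u,v\ge0,\ u+v\le h\}$. By \eqref{duh},
\[
\tfrac2h\big(F_h(\nu)-\nu K\big)(g)=\av\ \nu P^\nu_u(\beta_\nu\cdot\nabla P_vg).
\]
Put $\rho_{s,u}=\nu_sP^{\nu_s}_u$. Variation of constants in \eqref{flow} yields
\begin{equation}\label{duhflow}
(\nu_t-\mu^*)(g)=(\nu-\mu^*)(Q_tg)+\int_0^t\av\ \rho_{s,u}\big(\beta_{\nu_s}\cdot\nabla P_vQ_{t-s}g\big)\dd s .
\end{equation}
If $\nu\in\Mcal_A$, then $\rho_{s,u}(V)\le C_A$ by \eqref{mom} and \eqref{flowmom}. So \eqref{harris} and \eqref{clock} give
\begin{equation}\label{LY}
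\|\nu_t-\mu^*\|_*\le C_Ae^{-c_0t/2}\delta+C_A\int_0^te^{-c_0(t-s)/2}\,\W_1(\nu_s,\mu^*)\dd s .
\end{equation}

\emph{Step 2: an error bound relative to $\delta$.} Fix $T\ge1$ and suppose $\delta\le\min\{1,\delta_0\}$. Then $\nu\in\Mcal_A$ with $A=\mu^*(V)+p$. Let $\mu_t$ be the laws of the solution of \eqref{mv} with $\mu_0=\nu$. By \eqref{LY} with Gronwall's inequality, and by Assumption \ref{A:stab},
\begin{equation}\label{apriori}
\|\nu_t-\mu^*\|_*\le C_T\delta\quad(t\le T),\qquad\W_1(\mu_t,\mu^*)\le De^{-ct}\delta .
\end{equation}
We claim that $e(t):=\W_1(\nu_t,\mu_t)$ satisfies
\begin{equation}\label{rel}
\int_0^Te(t)\dd t\le C_T\,\delta\,(h^{1/4}+\delta).
\end{equation}

We first prove two auxiliary bounds. Let $|f|_1\le1$, $0<t\le T$ and $0\le v\le h$. Then
\begin{equation}\label{aux1}
\|P_vQ_tf-P_tf\|_V\le C_T(h/t)^{1/4}.
\end{equation}
For $t\le h$ this is clear from \eqref{time}. For $t>h$, put $t'=v+S_t$. Considering separately the cases $|t'-t|\ge t/2$ and $|t'-t|<t/2$, we see from \eqref{time} that $\|P_{t'}f-P_tf\|_V\le C_T(|t'-t|/t)^{1/2}$. Since $\E|t'-t|\le2\sqrt{ht}$, this proves \eqref{aux1}.

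Next, let $g$ be continuous with $\|g\|_\infty\le1$, and let $0<s\le T$. Then
\begin{equation}\label{aux2}
|\av\rho_{s,u}(g)-\mu_s(g)|\le C_T\,\delta\,s^{-1/2}.
\end{equation}
Indeed, $|(\mu_s-\mu^*)(g)|\le C_T\delta s^{-1/2}$ by \eqref{duh}, \eqref{sm} and \eqref{apriori}. The same three facts show that $\av\rho_{s,u}(g)=\nu_s(\tilde g)+O(C_T\delta)$, where $\tilde g=\av P_ug$ and $\mu^*(\tilde g)=\mu^*(g)$. Now $\av u^{-1/2}\le4h^{-1/2}$, and $\Pro(S_r<r/2)\le\min\{1,4h/r\}\le2(h/r)^{1/2}$. So by \eqref{sm},
\[
|Q_r\tilde g|_1\le C+C\av\E(u+S_r)^{-1/2}\le C(1+r^{-1/2}).
\]
Inserting this in \eqref{duhflow}, and using \eqref{grad1} for $P_v$, we get $|(\nu_s-\mu^*)(\tilde g)|\le C_T\delta s^{-1/2}$. This proves \eqref{aux2}.

Now let $|f|_1\le1$ and $f(0)=0$. Subtracting \eqref{duh} for $\mu_t$ from \eqref{duhflow} gives
\[
(\nu_t-\mu_t)(f)=(\nu-\mu^*)(Q_tf-P_tf)+\int_0^t(I_1+I_2+I_3)\dd s,
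\]
where
\begin{align*}
I_1&=\av\ \rho_{s,u}\big((\beta_{\nu_s}-\beta_{\mu_s})\cdot\nabla P_vQ_{t-s}f\big),\\
I_2&=\av\ \rho_{s,u}\big(\beta_{\mu_s}\cdot\nabla(P_vQ_{t-s}f-P_{t-s}f)\big),\\
I_3&=(\av\rho_{s,u}-\mu_s)\big(\beta_{\mu_s}\cdot\nabla P_{t-s}f\big).
\end{align*}
By \eqref{aux1}, the first term is at most $C_T\delta(h/t)^{1/4}$. By \eqref{harris}, $|I_1|\le Ce(s)$. Since $\|\beta_{\mu_s}\|_\infty\le C\delta$, \eqref{aux1} gives $|I_2|\le C_T\delta(h/(t-s))^{1/4}$, while \eqref{grad1} and \eqref{aux2} give $|I_3|\le C_T\delta^2s^{-1/2}$. Taking the supremum over $f$,
\[
e(t)\le C_T\delta\big((h/t)^{1/4}+\delta\big)+C\int_0^te(s)\dd s .
\]
Gronwall's inequality, applied to $\int_0^te$, gives \eqref{rel}.

\emph{Step 3: local stability.} Insert $\W_1(\nu_s,\mu^*)\le De^{-cs}\delta+e(s)$ in \eqref{LY}. With $c'=\min\{c,c_0/2\}$, this gives
\[
\|\nu_T-\mu^*\|_*\le\Big(C(1+T)e^{-c'T}+C_T(h^{1/4}+\delta)\Big)\delta ,
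\]
where $C$ does not depend on $T$. Choose first $T$, and then $h_0$ and $\delta_1$, so that the bracket is at most $1/2$. Iterating, and using \eqref{apriori} at intermediate times, proves \eqref{stab} for $\delta\le\delta_1$. We may assume $c_1\le2c_p$.

\emph{Step 4: global stability.} Let Assumption \ref{A:erg} hold, and put $A=A_p+1$. We claim that, after decreasing $h_0$, there is $T_1$ such that every orbit starting in $\Mcal_A$ comes within $\delta_1$ of $\mu^*$, in the norm $\|\cdot\|_*$, by time $T_1$.

Otherwise there are $h_j\to0$ and $\nu^j\in\Mcal_A$ such that $\nu^j_t=\Phi^{h_j}_t\nu^j$ satisfies $\|\nu^j_t-\mu^*\|_*>\delta_1$ for all $t\le j$. By \eqref{flowmom} and \eqref{cons}, these curves form an approximate solution. By Lemma \ref{lem:comp}(i), a subsequence converges to the laws $\mu_t$ of a solution of \eqref{mv}. Passing to the limit in \eqref{LY} gives, for every $t$,
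\[
\delta_1\le Ce^{-c_0t/2}+C\int_0^te^{-c_0(t-s)/2}\,\W_1(\mu_s,\mu^*)\dd s .
\]
The right side tends to zero by ergodicity, which is a contradiction.

Now let $\delta>\delta_1$, and define $t_*\ge0$ by $e^{2c_pt_*}=\nu(V)$. Then $\nu_{t_*}\in\Mcal_A$ by \eqref{flowmom}, and $e^{2c_pt_*}\le C\delta$ by \eqref{norms}. For $t\le t_*+T_1$, \eqref{norms} and \eqref{flowmom} give $\|\nu_t-\mu^*\|_*\le Ce^{2c_p(t_*-t)}\le C\delta e^{-c_1t}$. For $t>t_*+T_1$, the claim and Step 3 give $\|\nu_t-\mu^*\|_*\le Ce^{c_1(t_*-t)}\le C\delta e^{-c_1t}$. It remains to enlarge $D_1$.
\end{proof}

\subsection{From the flow to the trajectory}

Choose $\Theta\ge1$ with $D_1e^{-c_1\Theta/4}\le1/2$. Fix $h\le h_0$ and $\theta\ge\Theta/h$; constants may now depend on both. Put $q=5p+2d$ and
\[
\Gamma_n=\max_{n\le N\le3n}\big\|m_N-\Phi^h_{\tau_N-\tau_n}m_n\big\|_* .
\]

\begin{lemma}\label{lem:ode}
For $n\ge2$, we have $\E[\Gamma_n|\F_n]\le Cr_d(n)\,m_n(V_q)$.
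\end{lemma}

\begin{proof}
Let $\bar m_k=\Phi^h_{\tau_k-\tau_n}m_n$, so that $\bar m_k(V)\le Cm_n(V)$. We have $\frac2h(\tau_{k+1}-\tau_k)=a_k$, and during this time step the flow moves by at most $Ca_km_n(V)$ in $\|\cdot\|_*$. By Lemma \ref{lem:lip},
\[
\bar m_{k+1}=\bar m_k+a_k\big(F_h(\bar m_k)-\bar m_k\big)+\epsilon_k,\qquad\|\epsilon_k\|_*\le Ca_k^2m_n(V)^2 .
\]
Subtract this from \eqref{sa} and sum. With $\Delta_k=m_k-\bar m_k$,
\[
\Delta_N=\sum_{k=n}^{N-1}(a_k\xi_k-\epsilon_k)+\sum_{k=n}^{N-1}a_k\big(F_h(m_k)-F_h(\bar m_k)-\Delta_k\big).
\]
Let $H$ be the maximum over $n\le N\le3n$ of the $\|\cdot\|_*$ norm of the first sum. Proposition \ref{prop:noise} below gives $\E[H^2|\F_n]\le Cr_d(n)^2m_n(V_q)$. Note that $\sum_{n\le k<3n}a_k\le2\theta$. The first estimate of Lemma \ref{lem:lip} and the discrete Gronwall inequality give $\max_k\W_1(m_k,\bar m_k)\le CH$. The second estimate and Gronwall's inequality then give
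\[
\Gamma_n\le CH\Big(m_n(V)+\sum_{n\le k<3n}a_km_k(V)\Big).
\]
We conclude by the Cauchy--Schwarz inequality and Lemma \ref{lem:mom}.
\end{proof}

Put $x_n=\|m_n-\mu^*\|_*$. For large $n$ we have $\tau_{2n}-\tau_n\ge h\theta/4$, because $\log2>1/2$. So for large $n$, Proposition \ref{prop:stab} gives
\begin{equation}\label{rec}
x_N\le D_1x_n+\Gamma_n\quad(n\le N\le3n),\qquad x_N\le\tfrac12x_n+\Gamma_n\quad(2n\le N\le3n).
\end{equation}
These bounds hold whenever $x_n\le\delta_1$, and they hold unconditionally under Assumption \ref{A:erg}.

\emph{Mean rate.} Under Assumption \ref{A:erg}, take $n=\lfloor N/2\rfloor$ in \eqref{rec}. For large $N$ we have $r_d(n)\le\frac32r_d(N)$, and so
\[
\frac{\E x_N}{r_d(N)}\le\frac34\,\frac{\E x_n}{r_d(n)}+C.
\]
Hence $\E x_N=O(r_d(N))$.

\emph{Almost sure rate.} By Lemma \ref{lem:ode} and the Borel--Cantelli lemma, almost surely $\Gamma_{2^j}\le j^2r_d(2^j)$ for all large $j$. On $\Omega^*$ we have $x_n\to0$ almost surely, since $\sup_nm_n(V_{p+1})<\infty$. Iterating \eqref{rec} along powers of two gives $x_N=O(r_d(N)\log^2N)$ on $\Omega^*$. Under Assumption \ref{A:erg} the same iteration works on almost every path, so $\Pro(\Omega^*)=1$.

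\emph{Positive probability.} The set
\[
\mathcal N=\{\nu:\|\nu-\mu^*\|_*\le\delta_1,\ \nu(V_q)\le\mu^*(V_q)+1\}
\]
is a convex neighbourhood of $\mu^*$ in $\Pcal_q$. Its interior contains a finitely supported measure. From any starting point there is a continuous path on $[0,h]$ whose empirical measure lies in this interior: the path waits at the atoms and moves quickly between them. Uniformly close paths have the same property. By Girsanov's theorem they have positive probability, so $\Pro(O_k\in\mathcal N|\F_k)>0$. Since $a_0=1$, the measure $m_n$ is a convex combination of $O_0,\dots,O_{n-1}$. Thus $\Pro(m_n\in\mathcal N)>0$ for every $n\ge1$.

On $\{m_n\in\mathcal N\}$, Lemmas \ref{lem:mom} and \ref{lem:ode} give
\[
\E\Big[\sum_{j\ge0}\Gamma_{2^jn}\,\Big|\,\F_n\Big]\le C\sum_{j\ge0}r_d(2^jn),
\]
with $C$ independent of $n$. For large $n$ the right side is below $\delta_1/4$. So with positive probability, both $m_n\in\mathcal N$ and $\sum_j\Gamma_{2^jn}\le\delta_1/2$. On this event, \eqref{rec} shows by induction that $x_{2^jn}\le\delta_1$ for all $j$, and then that $x_N\to0$. Hence $\Pro(\Omega^*)>0$.

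\emph{The unweighted empirical measure.} By \eqref{reloc}, $\theta O_k=(k+\theta)m_{k+1}-km_k$. Summing over $k<n$,
\[
\Ecal_{nh}(Z)=\frac1\theta\,m_n+\Big(1-\frac1\theta\Big)\frac1n\sum_{k=1}^nm_k .
\]
This is a convex combination, and $\frac1n\sum_{k=2}^nr_d(k)=O(r_d(n))$. So both rates pass from $m_n$ to $\Ecal_{nh}(Z)$. For $nh\le t<(n+1)h$,
\[
\W_1\big(\Ecal_t(Z),\Ecal_{nh}(Z)\big)\le\frac1n\big(O_n(V_1)+\Ecal_{nh}(Z)(V_1)\big).
\]
By Lemma \ref{lem:mom} and the Borel--Cantelli lemma, the right side is $O(n^{-1/2})$ both in mean and almost surely. This proves Theorem \ref{thm:rate}.\qed

\section{Wasserstein estimates for the fluctuations}\label{sec:noise}

This section uses only Assumption \ref{A:conf}, Lemma \ref{lem:mom} and $\sigma=I_d$. We keep $h$, $\theta$ and $q=5p+2d$ as above.

\begin{prop}\label{prop:noise}
Let $\Xi_N=\sum_{k=n}^{N-1}a_k\xi_k$. For $n\ge2$,
\[
\E\Big[\max_{n\le N\le3n}\|\Xi_N\|_*^2\,\Big|\,\F_n\Big]\le Cr_d(n)^2m_n(V_q).
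\]
\end{prop}

We first bound the time that a frozen diffusion spends near its starting point.

\begin{lemma}\label{lem:ball}
Let $\dd Y_t=b(Y_t,\nu)\dd t+\dd B_t$ with $Y_0=x$. Put $a=2$ if $d\ge3$, and $a=1$ if $d\le2$. For $0<r\le1$,
\[
\E\int_0^1\mathbf 1_{\{|Y_u-x|\le r\}}\dd u\le Cr^a\big(V_{3p}(x)+\nu(V_{3p})\big).
\]
\end{lemma}

\begin{proof}
By \eqref{mom}, $1+\E\int_0^1|b(Y_u,\nu)|^3\dd u\le C(V_{3p}(x)+\nu(V_{3p}))$. Let $\varrho(y)=(r^2+|y-x|^2)^{1/2}$.

If $d\ge3$, then $\Delta(\varrho^{-1/2})\le-\frac14\varrho^{-5/2}$ and $|\nabla(\varrho^{-1/2})|\le\frac12\varrho^{-3/2}$. Young's inequality gives $L_\nu(\varrho^{-1/2})\le-\frac1{16}\varrho^{-5/2}+C|b|^{5/2}$. By It\^o's formula,
\[
\E\int_0^1\varrho(Y_u)^{-5/2}\dd u\le16r^{-1/2}+C\,\E\int_0^1|b(Y_u,\nu)|^{5/2}\dd u .
\]
Since $\varrho\le\sqrt2\,r$ on the ball, the claim follows.

If $d\le2$, then $L_\nu\varrho\ge\frac12r^2\varrho^{-3}-|b|$. It\^o's formula bounds $\E\int_0^1r^2\varrho(Y_u)^{-3}\dd u$ by $C+C\,\E\int_0^1|b(Y_u,\nu)|\dd u$, and the claim follows in the same way.
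\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noise}]
Let $\varphi_s$ be the density of $\mathcal N(0,sI_d)$, let $U=V_{p+d}$, and let $0<\epsilon\le1/2$. The kernel $k_\epsilon=\int_0^\infty e^{-s}\varphi_{s+2\epsilon^2}\dd s$ has Fourier transform $e^{-\epsilon^2|\zeta|^2}/(1+|\zeta|^2/2)$. So
\[
\|\lambda\|_\epsilon^2=\iint k_\epsilon(x-y)U(x)U(y)\,\lambda(\mathrm{d}x)\lambda(\mathrm{d}y)
\]
defines a Hilbert norm, namely the $H^{-1}$ norm of $(U\lambda)*\varphi_{\epsilon^2}$.

If $\|g\|_V\le1$, then $G=g/U$ satisfies $|G|\vee|\nabla G|\le C/V_d$. Hence $G$ is bounded both in Lipschitz norm and in $H^1(\R^d)$. Writing $G=(G-G*\varphi_{\epsilon^2})+G*\varphi_{\epsilon^2}$, we obtain
\begin{equation}\label{split}
\|\lambda\|_*\le C\epsilon\,|\lambda|(U)+C\|\lambda\|_\epsilon .
\end{equation}

The Gaussian formula gives $k_\epsilon(y)\le C(\epsilon\vee|y|)^{2-d}$ for $d\ge3$, and $k_\epsilon(y)\le C|y|^{-1/2}$ for $d\le2$. Summing Lemma \ref{lem:ball} over dyadic radii yields
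\[
\E\int_0^1k_\epsilon(Y_u-x)\mathbf 1_{\{|Y_u-x|\le1\}}\dd u\le C\Lambda(\epsilon)\big(V_{3p}(x)+\nu(V_{3p})\big).
\]
Here $\Lambda(\epsilon)$ equals $1$ for $d\le3$, $\log(1/\epsilon)$ for $d=4$, and $\epsilon^{4-d}$ for $d\ge5$. We also have
\[
k_\epsilon(y-x)U(x)U(y)\le CU(x)^2k_\epsilon(y-x)\mathbf 1_{\{|y-x|\le1\}}+CU(x)U(y).
\]
Write $\|O_k\|^2_\epsilon$ as a double time integral, and apply the Markov property of the frozen diffusion at the earlier of the two times. With \eqref{mom} and H\"older's inequality, this gives
\[
\E\big[\|O_k\|^2_\epsilon\,\big|\,\F_k\big]\le C\Lambda(\epsilon)\,m_k(V_q).
\]
The $\xi_k$ are orthogonal martingale differences in a Hilbert space, and $\sum_{n\le k<3n}a_k^2\le C/n$. By Doob's inequality and Lemma \ref{lem:mom},
\[
\E\Big[\max_{n\le N\le3n}\|\Xi_N\|^2_\epsilon\,\Big|\,\F_n\Big]\le\frac{C\Lambda(\epsilon)}n\,m_n(V_q).
\]
Finally, $|\Xi_N|(U)\le\sum_{n\le k<3n}a_k(O_k+F_h(m_k))(U)$, and this sum has conditional second moment at most $Cm_n(V_q)$. By \eqref{split}, the quantity in the proposition is at most $C(\epsilon^2+\Lambda(\epsilon)/n)\,m_n(V_q)$. Take $\epsilon=\frac12n^{-1/\max\{2,d-2\}}$.
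\end{proof}

\section{A counterexample}\label{sec:example}

We prove Theorem \ref{thm:fail}. Identify $\R^2$ with $\mathbb C$. Given $\eta>1$, choose $\omega\in(0,1]$ so small that $\gamma=1-\omega^2/2-2i\omega$ satisfies $|\gamma|\le\eta$. Put $\lambda=1-i\omega$ and
\[
b(x,\mu)=-\lambda x+g\Big(\int y\,\mu(\mathrm{d}y)\Big),\qquad g(m)=\frac{\gamma m}{1+|m|^2}.
\]
The map $g$ is bounded and $|\gamma|$-Lipschitz. So \eqref{contr} and Assumptions \ref{A:conf} and \ref{A:lip} hold.

\emph{The McKean--Vlasov equation is exponentially ergodic.} The mean $\bar x_t=\E X_t$ solves $\frac{\mathrm d}{\mathrm dt}\bar x=-\lambda\bar x+g(\bar x)$. Since $\operatorname{Re}\gamma=1-\omega^2/2>0$, we have $|\bar x_t|\le e^{-\omega^2t/2}|\bar x_0|$. The process $X_t-\bar x_t$ is an Ornstein--Uhlenbeck process that contracts at rate $1$, with invariant law $\mu^*=\mathcal N(0,I_2/2)$. As $|\bar x_0|\le\W_1(\Lcal(X_0),\mu^*)$, it follows that
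\[
\W_1(\Lcal(X_t),\mu^*)\le3e^{-\omega^2t/2}\,\W_1(\Lcal(X_0),\mu^*).
\]
This gives Assumption \ref{A:erg}, and Assumption \ref{A:stab} with $\delta_0=\infty$.

\emph{The self-interacting diffusion does not converge.} Let $M_t=\theta t^{-\theta}\int_0^ts^{\theta-1}Z_s\dd s$ be the mean of $\Ecal^w_t(Z)$. Since $Z$ differs from an Ornstein--Uhlenbeck process by a bounded term, $\sup_t\E|Z_t|^2<\infty$ and $Z_t/t\to0$ almost surely. Put
\[
N_t=M_t+\frac\theta{\lambda t}Z_t,\qquad G(m)=\frac{g(m)}\lambda-m .
\]
Using $\dd M_t=\frac\theta t(Z_t-M_t)\dd t$, we find for $t\ge1$ that
\begin{equation}\label{N}
\dd N_t=\frac\theta t\,G(N_t)\dd t+\frac\theta{\lambda t}\big(\dd B_t+u_t\dd t\big),
\end{equation}
where $u_t=\lambda(G(M_t)-G(N_t))-Z_t/t$ satisfies $|u_t|\le C|Z_t|/t$. Moreover $\operatorname{Re}(\gamma/\lambda)=1+R^2$ with $R=\omega/\sqrt{2+2\omega^2}$, and therefore
\[
\langle m,G(m)\rangle=|m|^2\,\frac{R^2-|m|^2}{1+|m|^2}.
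\]

We show that $|N_t|\to R$ almost surely. The integral $\int_1^\infty|u_t|^2\dd t$ is almost surely finite. Stop $u$ when this integral reaches a level $k$, apply Girsanov's theorem, and let $k\to\infty$. This reduces the claim to the case $u=0$ in \eqref{N}.

In that case $H_t=(|N_t|^2-R^2)^2$ satisfies
\[
\dd H_t\le\Big(-\frac{4\theta}t\,\frac{|N_t|^2H_t}{1+|N_t|^2}+\frac C{t^2}(1+H_t)\Big)\dd t+\dd(\text{local martingale}).
\]
Apply the supermartingale convergence theorem to $e^{C/t}(1+H_t)$. It shows that $H_t$ converges and that $\int_1^\infty\frac{|N_t|^2H_t}{t(1+|N_t|^2)}\dd t<\infty$. Hence $|N_t|$ converges to $0$ or to $R$.

On bounded time intervals, the law of $N$ is equivalent to that of a time-changed planar Brownian motion. So $N_t\ne0$ for all $t>1$, almost surely. Since $\log|\cdot|$ is harmonic,
\[
\log|N_t|-\log|N_2|-\int_2^t\frac\theta s\,\frac{R^2-|N_s|^2}{1+|N_s|^2}\dd s,\qquad t\ge2,
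\]
is a continuous local martingale. On the event $\{N_t\to0\}$ it tends to $-\infty$, and a continuous local martingale does this with probability zero. Thus $|N_t|\to R$, and so $|M_t|\to R$.

Since $\mu^*$ is centred, $\W_1(\Ecal^w_t(Z),\mu^*)\ge|M_t|$, which proves the first assertion. For the second, let $A_t$ be the mean of $\Ecal_t(Z)$. Integration by parts gives
\[
M_t=\theta A_t-\theta(\theta-1)t^{-\theta}\int_0^ts^{\theta-1}A_s\dd s .
\]
So $A_t\to0$ would force $M_t\to0$, which almost surely does not happen.\qed

\end{document}
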